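\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EW}{\mathsf{E}}
\newcommand{\PR}{\mathsf{Pr}}
\newcommand{\ind}{\mathsf{1}}

\begin{document}
\title{Local Channel Knowledge Gives Bounded Degrees of Freedom in Distributed Spectrum Sharing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the order of the sum capacity pre-log of single-antenna fading networks in which each transmitter knows only its own direct and interference channel gains. It is shown that the pre-log is bounded by an absolute constant, whatever the numbers of transmitters and receivers. The bound holds for arbitrary codes, for perfect and non-causal local knowledge, and for Rayleigh, Rician and Nakagami fading among others. It covers interference channels, X networks and multi-cell cognitive uplinks. With global knowledge, interference alignment gives $K$ links a pre-log of $K/2$. Hence, the fraction of the centralized pre-log that survives distributed operation is of order $1/K$, and no code can make it a constant. It is further shown that if each transmitter also learns the gains of $k\ge1$ other transmitters, the best possible pre-log is of order $k$.
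\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}
A transmitter can measure its outgoing channels from pilots sent by the receivers. Learning the channels of other transmitters requires signalling that grows with the network. It is therefore important to know how much throughput is lost when only local channel state information (CSI) is used.

Nekouei, Inaltekin and Dey \cite{NID} studied this question for a cognitive uplink with one secondary base-station and one primary base-station. Under a collision model, they found that secondary users (SUs) with local CSI retain a fraction $1/\mathrm{e}$ of the centralized multiuser diversity gain. They read this factor as the cost of distributed operation.

Spectrum is normally shared by many receivers, and then global CSI offers much more than scheduling. It allows interference to be aligned, so that $K$ links achieve a sum-rate of about $\frac K2\log P$ at high power $P$ \cite{CJ08,NGJV}. Local CSI allows some alignment too \cite{LTH}. Is the cost of distributed operation still a constant factor when there are many receivers and the best possible codes are used? We show that it is not.

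\subsection{Contributions}
Our main result is that, with local CSI, the sum capacity pre-log of every single-antenna fading network is at most $1944$. The constant is not optimized; the point is that it does not depend on the network. Known schemes approach a pre-log of $2$, so the order is exact. No linearity or other structure is imposed on the codes.

Our second result quantifies the value of exchanging CSI. If each transmitter knows the gains of at most $k$ others, the pre-log is at most $1944(2k+1)$, and $(k+1)/2$ is achievable. Table \ref{tab} summarizes these results.

\begin{table}[h]
\caption{Largest sum capacity pre-log in networks of any size}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
CSI at each transmitter & Achievable & Converse\\
\midrule
Own gains only & arbitrarily close to $2$ \cite{LTH} & $1944$ (Theorem \ref{thm:main})\\
Own gains and those of $k$ others & $(k+1)/2$ \cite{CJ08,NGJV} & $1944(2k+1)$ (Theorem \ref{thm:share})\\
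All gains & unbounded \cite{CJ08} & none\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A Note on Notation and Organization}
For a vector $b$ and a set of indices $U$, we write $b_U$ for the restriction and $b(U)=\sum_{i\in U}b_i$. Section \ref{sec:rw} reviews earlier work, Section \ref{sec:model} gives the model, Section \ref{sec:res} states and explains the results, and Section \ref{sec:con} concludes. The proofs are in the appendices.

\section{Related Work}\label{sec:rw}
Power control with local CSI and a single intended receiver was studied by Shamai and Telatar \cite{ST} for joint decoding, by Qin and Berry \cite{QB} for collisions, and in \cite{NID} under interference constraints. These papers let the number of users grow at fixed power. We fix an arbitrary network and let the power grow.

With global CSI, the pre-log is $K/2$ for the $K$-user interference channel \cite{CJ08} and $MN/(M+N-1)$ for the X network with $N$ transmitters and $M$ receivers \cite{CJ09}. We know of no published upper bound for local CSI that improves on the linear growth of these expressions.

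On the achievability side, Lee, Tandon and Heath \cite{LTH} obtained $2K/(K+1)$ with local CSI for the $K\times2$ X channel and the two-cell uplink, and $6/5$ for three interfering links. They noted that their bound does not grow with the network. Ying \emph{et al.} \cite{Ying} considered multi-antenna extensions and recorded that the limit under local CSI is unknown. The distributed algorithms of \cite{GCJ} iterate over the air, so their precoders end up depending on all channels. Alignment with incomplete CSI was studied for linear multi-antenna precoding in \cite{KG}, and worst-case guarantees under a local view in \cite{AAS}.

The closest converse is that of Davoodi and Jafar \cite{DJ}, who proved that degrees of freedom collapse when the channels are known only to finite precision. Their argument needs the inputs to leave the relevant gains uncertain. Here every gain is known exactly to the transmitter whose signal it multiplies.

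Our proof borrows several ideas. The digit expansion follows the deterministic models of \cite{ADT,DJ}, and Lemma \ref{lem:gen} is a count of aligned images in the spirit of \cite{DJ}. The use of Fourier decay and of Frostman's measure construction comes from projection theory \cite{Mattila}. The layering of a code is a form of the principal partition \cite{Fujishige}, and Step 4 of Appendix \ref{app:rx} is a boosting argument as in \cite{TTV}.

\section{System Model}\label{sec:model}
There are $N$ transmitters, indexed by $j$, and $M$ receivers, indexed by $a$, each with one antenna. At time $t=1,\dots,n$, receiver $a$ observes
\[
Y_a(t)=\sum_{j=1}^N H_{aj}(t)X_j(t)+Z_a(t),
\]
where the noises are independent standard complex Gaussian variables. The vectors $(H_{1j}(t),\dots,H_{Mj}(t))\in\mathbb C^M$ are independent over $j$ and $t$, and identically distributed over $t$. They have finite second moments and densities with finite differential entropy. Rayleigh and Rician fading qualify, as do Nakagami and Weibull fading with independent uniform phases. Links may have different statistics.

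Transmitter $j$ has an independent uniform message $W_{aj}$ for each receiver $a$. Some rates may be zero, so the model includes interference channels and multi-cell uplinks. A primary base-station is a receiver with no messages.

Under \emph{local CSI}, the codeword $X_j$ is an arbitrary function of $W_{\cdot j}=(W_{aj})_a$, of private randomness, and of all the gains $H_j=(H_{aj}(t))_{a,t}$. It satisfies $\sum_t\EW|X_j(t)|^2\le nP$. There is no feedback. Receivers know all gains, and receiver $a$ decodes $W_{a\cdot}=(W_{aj})_j$. Let $C_\Sigma(P)$ be the supremum of sum-rates achievable with vanishing average error probability. The pre-log, or number of degrees of freedom, is
\[
d_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\]
Common randomness independent of the gains and messages does not change $d_\Sigma$. By Markov's inequality, it can be fixed at a value that multiplies the error probability and all powers by at most $N+2$.

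\section{Capacity Scaling with Local and Shared CSI}\label{sec:res}
\subsection{Networks with Local CSI}
\begin{theorem}\label{thm:main}
Under local CSI, $d_\Sigma\le1944$ for all $M$, all $N$ and all fading laws of Section \ref{sec:model}.
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:dig}--\ref{app:end}.
\end{IEEEproof}

The reason can be seen for linear codes. A receiver decodes with a filter that annihilates its interference. This filter depends on all the gains, but it must be compatible with each transmitter separately, and the transmitters act independently. Suppose the filter is drawn from a fixed ensemble, and call the negative log-probability of compatibility with transmitter $j$ the \emph{cost} to $j$. A filter compatible with everyone can be expected only if the costs add up to at most the entropy of the ensemble.

Now suppose the ensembles of all receivers together have $s$ times the entropy of the signal space, with $s$ large. Since the channels are generic, a transmitter whose code has entropy $h$ must then pay a total cost of order $sh$. Summing over the transmitters, $s$ cancels, and the total entropy of the codes is at most a constant times that of the signal space.

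For arbitrary codes, filters are replaced by Fourier sums. Lemma \ref{lem:rx} proves the first half of the argument and Lemma \ref{lem:tx} the second. A fixed point argument handles codes that use time slots and power levels unevenly.

\begin{corollary}
Consider a cognitive uplink with $K$ secondary base-stations, each serving at least one SU, any number of primary base-stations, and independent Rayleigh fading. Let the average interference limits be proportional to $P$. Then the pre-log with local CSI is at most $3888/K$ times the pre-log with global CSI.
\end{corollary}
\begin{IEEEproof}
Interference limits only remove codes, so Theorem \ref{thm:main} applies. With global CSI and independent Rayleigh fading, ergodic alignment \cite{NGJV} gives each of $K$ links of power $P'$ the rate $\frac12\EW\log(1+2|H|^2P')$, where $H$ is its direct gain. Serve one SU per cell, with $P'$ a small constant multiple of $P$. The pre-log is $K/2$.
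\end{IEEEproof}

\subsection{Networks with Shared CSI}
\begin{theorem}\label{thm:share}
Suppose that each transmitter $j$ also knows $H_i$ for a fixed set of at most $k$ other transmitters $i$. Then $d_\Sigma\le1944(2k+1)$. In a Rayleigh fading interference channel with at least $k+1$ links, some choice of these sets gives $d_\Sigma\ge(k+1)/2$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:share}.
\end{IEEEproof}

Thus no pattern of CSI exchange improves, by more than a constant factor, on aligning within a single cluster of $k+1$ links.

\section{Conclusions}\label{sec:con}
With local CSI, adding transmitters and receivers cannot raise the pre-log of a single-antenna fading network above an absolute constant. A pre-log proportional to the number of links requires some transmitter to learn the gains of a proportional number of others.

Two questions are left open. The best constant in Theorem \ref{thm:main} lies between $2$ and $1944$, and we have not determined it. Also, the power at which our bound takes effect depends on the network, so it does not give the scaling in the number of links at fixed power.

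\appendices
\section{Reduction to a Digit Network}\label{app:dig}
Fix an integer $L\ge9$. Given $P$, let $q$ be the least positive even integer with $q^L\ge\sqrt P$, and put $Q=q^2$. Then $Q^L/P\to1$ as $P\to\infty$. Take a sequence of codes of fixed rates with vanishing error probability. We assume throughout that $Q$ is large, given $M,N,L$ and the fading laws, and then that $n$ is large.

Logarithms and entropies are to base $Q$ unless stated otherwise. The constants in $O(n)$ depend only on $M$ and $N$. The letter $C$ denotes constants that may also depend on $L$ and the fading laws, but not on $Q$ or $n$. A collection is \emph{small} if it has at most $\mathrm{e}^{Cn}$ members; it then has at most $Q^n$. Let $\rho_j$ be the logarithm of the number of values of $W_{\cdot j}$. We will prove
\begin{equation}\label{eq:goal}
\sum_j\rho_j\le1944\,Ln+O(n).
\end{equation}
This gives $d_\Sigma\le1944+O(1/L)$, and Theorem \ref{thm:main} follows as $L\to\infty$.

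Let $\Lambda=\{1,\dots,n\}\times\{1,\dots,L\}$ be the set of digit positions $(t,\ell)$. A \emph{cut} is a subset of $\Lambda$ that contains $(t,\ell-1)$ whenever it contains $(t,\ell)$ with $\ell>1$. There are $(L+1)^n$ cuts. A \emph{tail} of a cut $F$ is a set $F\setminus A$, where $A$ is a cut. Cuts are closed under union and intersection, and so are the tails of $F$.

A \emph{word} is an array $x=(x_{t,\ell})$ of complex numbers whose real and imaginary parts lie in $\{0,2,\dots,q-2\}$. Put $x_t^{(\ell)}=\sum_{i\le\ell}x_{t,i}q^{-i}$. Let $A(x,x')$ be the largest cut on which $x$ and $x'$ agree.

Expand the real and imaginary parts of $X_j(t)/q^L$ in base $q$. Keep the first $L$ fractional digits, and round each down to an even number. This gives a word $x_j$. With floors applied to real and imaginary parts, and $\Gamma=\mathbb Z[\mathrm i]/q\mathbb Z[\mathrm i]$, define
\[
y_{aj}(x)_{t,\ell}=\lfloor q^\ell H_{aj}(t)x_t^{(\ell)}\rfloor\bmod q,\qquad
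\bar Y_a=\sum_jy_{aj}(x_j)\in\Gamma^\Lambda .
\]
Note that $|\Gamma|=Q$. For a cut $E$, $y_{aj}(x)_E$ depends on $x$ only through $x_E$.

Let $\Theta_j$ consist of the tables of the maps $W_{\cdot j}\mapsto x_j$ and $y_{1j},\dots,y_{Mj}$. Put $\omega_j=(\Theta_j,W_{\cdot j})$. These variables take finitely many values, and $\Theta_j$ is independent of $W_{\cdot j}$. \emph{Local CSI is used only through the independence of $\omega_1,\dots,\omega_N$.}

\begin{lemma}\label{lem:list}
There are lists $\mathcal L_a$ of at most $Q^n$ elements, determined by $\bar Y_a$ and $\Theta=(\Theta_j)_j$, such that the event $\mathcal G=\{W_{a\cdot}\in\mathcal L_a\text{ for all }a\}$ has probability at least $3/4$.
\end{lemma}
\begin{IEEEproof}
Condition on all gains and all private randomness, which the receivers may be given. Put $m_{t,\ell}=\sum_j\lfloor q^\ell H_{aj}(t)x_{j,t}^{(\ell)}\rfloor$ and $m_{t,0}=0$. The number $m_{t,\ell}-qm_{t,\ell-1}$ is congruent to $\bar Y_{a,t,\ell}$ modulo $q$, and has modulus at most $Cq\sum_j(1+|H_{aj}(t)|)$.

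Let the side information $S_a$ consist of the quotients of these numbers by $q$, the integer parts of all $X_j(t)/q^L$, and the discarded parity bits. These are at most $Cn$ integers with bounded average second moment, so $S_a$ has entropy at most $Cn$ nats.

From $(S_a,\bar Y_a)$ one recovers $m_{t,L}$, and hence $Y_a(t)$ up to an error of second moment at most $C$. So $Y_a$ carries at most $Cn$ further nats about $W_{a\cdot}$. By Fano's inequality, the entropy of $W_{a\cdot}$ given $\bar Y_a$ is at most $Cn$ nats, which is at most $n/(4M)$ in base $Q$.

The posterior law of $W_{a\cdot}$ depends only on $(\bar Y_a,\Theta)$. Let $\mathcal L_a$ be the set of values with posterior probability at least $Q^{-n}$, and apply Markov's inequality.
\end{IEEEproof}

Let $\mathcal T_j$ be the event that the joint density of $H_j$, evaluated at $H_j$, is at most $\mathrm{e}^{Cn}$ and that $\sum_{a,t}|H_{aj}(t)|^2\le Cn$. For a suitable $C$, the law of large numbers gives $\PR(\mathcal T_j)\to1$.

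\begin{lemma}\label{lem:gen}
Let $\sigma$ be a tail of a cut $F$, and let $\mathcal Z$ contain at most a fraction $Q^{-z}$ of $(\Gamma^\sigma)^M$. Consider the event that $\mathcal T_j$ holds and some words $x,x'$ satisfy
\[
F\setminus A(x,x')=\sigma,\qquad \big((y_{aj}(x)-y_{aj}(x'))_\sigma\big)_{a=1}^M\in\mathcal Z .
\]
Its probability is at most $Q^{|\sigma|-z+O(n)}$.
\end{lemma}
\begin{IEEEproof}
The difference $\Delta=(x-x')_F$ vanishes off $\sigma$ and has at most $Q^{|\sigma|}$ possible values. For $(t,\ell)\in F$, put $m_{a,t,\ell}=\lfloor q^\ell H_{aj}(t)\Delta_t^{(\ell)}\rfloor$. Modulo $q$, the difference of the outputs equals $m$ plus a rounding pattern with entries in $\{0,1\}+\mathrm i\{0,1\}$. The collection of patterns is small. It therefore suffices to fix $\Delta$ and show that any prescribed residues of $m$ on $\sigma$ occur together with $\mathcal T_j$ with probability at most $Q^{-M|\sigma|+O(n)}$.

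We have $|m_{a,t,\ell}-qm_{a,t,\ell-1}|\le Cq(1+|H_{aj}(t)|)$. On $\mathcal T_j$, the quotients of these differences by $q$ form an integer array of $\ell_1$ norm at most $Cn$. So the collection of arrays $m$ with the prescribed residues is small.

Fix one such array. Suppose $\sigma$ contains exactly the levels $\ell_0<\ell\le\ell_1$ at time $t$. The digit $\Delta_{t,\ell_0+1}$ is non-zero and even, so $|\Delta_t^{(\ell_1)}|\ge q^{-\ell_0-1}$. Hence $m_{a,t,\ell_1}$ confines $H_{aj}(t)$ to a square of area at most $Q^{-(\ell_1-\ell_0)+1}$. On $\mathcal T_j$, the remaining gains lie in a ball of volume at most $\mathrm{e}^{Cn}$. Multiplying these volumes by the density bound proves the claim.
\end{IEEEproof}

\section{Tests and Demands}\label{app:test}
Fix a transmitter and drop its index $j$. Let $\chi_\xi$, $\xi\in\Gamma^\Lambda$, be the characters of $\Gamma^\Lambda$, indexed position by position. For a cut $E$, put $V_E=(\Theta,x_E)$.

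A \emph{test} with receiver $a$, cut $E$ and cost $\iota$ consists of a probability distribution $\mu$ on $\Gamma^\Lambda$ and a complex function $\alpha(\xi,w,V_E)$ such that
\[
\EW\|\alpha\|^2\le Q^\iota,\qquad\text{where }\ \|\alpha\|^2=\sum_w\sum_\xi\mu(\xi)|\alpha(\xi,w,V_E)|^2 .
\]
Here $w$ ranges over the values of this transmitter's message $W_a$. The distribution $\mu$ is not random. The \emph{value} of the test is
\[
u(\omega)=\sum_\xi\mu(\xi)\,\alpha(\xi,W_a,V_E)\,\chi_\xi(y_a(x)),
\]
and $\omega$ \emph{passes} the test if $|u(\omega)|\ge1$.

Put $T=\lceil\log_2L\rceil$. A \emph{demand} is a tuple $(a,E,\iota,F,(U_k,\beta_k)_{k=0}^T)$. Here $E$ and $F$ are cuts, $\iota\in\{0,n,\dots,2Ln\}$, the $U_k$ are tails of $F$, and the $\beta_k$ are integers in $[0,Ln]$. The collection of demands is small. A distribution $\mu$ is \emph{admissible} for the demand if, for all $k$, $v$ and $f$,
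\begin{equation}\label{eq:adm}
\mu(\xi_{U_k}=v,\ \xi_{F^c}=f)\le Q^{-\beta_k}\mu(\xi_{F^c}=f).
\end{equation}
The admissible distributions form a compact convex set.

For each demand, select tests one at a time, with its receiver, cut and cost, and with admissible $\mu$. Each must be passed by a set of $\omega$ of probability at least $Q^{-2n}$ that passes none of the tests already selected for this demand. Stop when no such test remains. The tests selected for all demands form the \emph{catalogue}, which has at most $Q^{3n}$ members. We say that $\omega$ \emph{meets} a demand if it passes a test selected for it.

For a weight $g(\omega)\in[0,1]$, define
\[
\phi_{a,E}(\xi,w,V_E)=\EW\big[g\,\ind_{\{W_a=w\}}\chi_\xi(y_a(x))\mid V_E\big],\qquad
\psi_{a,E}(\xi)=\EW\sum_w|\phi_{a,E}(\xi,w,V_E)|^2 .
\]
Then $\psi_{a,E}\le1$. Also, $\psi_{a,E}(\xi)$ depends only on $\xi_{E^c}$, because $V_E$ determines $y_a(x)_E$.

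\begin{lemma}\label{lem:weight}
Let $\mathcal D$ be a set of at most $B$ demands, and let $\mathcal R$ be the set of $\omega$ that meet none of them. There is a weight $g$ with $\PR(\omega\in\mathcal R,\ g<\frac12)\le2BQ^{-2n}$ such that
\[
\sum_\xi\mu(\xi)\psi_{a,E}(\xi)\le B^2Q^{-\iota}
\]
for each demand $(a,E,\iota,\dots)\in\mathcal D$ and each $\mu$ admissible for it.
\end{lemma}
\begin{IEEEproof}
Discard demands with no admissible distribution. Let $\mathcal W$ be the set of $g$ with $0\le g\le\ind_{\mathcal R}$ and $\EW[\ind_{\mathcal R}-g]\le BQ^{-2n}$. Every $g\in\mathcal W$ has the first property, by Markov's inequality.

Consider $\Psi=\sum_{d\in\mathcal D}Q^{\iota_d}\sum_\xi\mu_d(\xi)\psi_{a_d,E_d}(\xi)$. It is convex in $g$ and linear in $(\mu_d)_d$. By the minimax theorem \cite{Sion}, it suffices to show that $m=\min_{g\in\mathcal W}\Psi\le B^2$ for each admissible choice of $(\mu_d)_d$.

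Suppose $m>B^2$, and let $g$ be a minimizer. Let $u_d$ be the value formed from $\mu_d$ and $\alpha_d=Q^{\iota_d}\overline{\phi_{a_d,E_d}}$, and put $U=\mathrm{Re}\sum_du_d$. Then $\EW[gU]=m$, and the derivative of $\Psi$ at $g$ in the direction $g'-g$ is $2\EW[(g'-g)U]$. So $\EW[g'U]\ge m$ for all $g'\in\mathcal W$.

The indicator of $\mathcal R\cap\{U<m\}$ violates this inequality, so it is not in $\mathcal W$. Hence $\PR(\mathcal R\cap\{U\ge m\})>BQ^{-2n}$. For some $d$, therefore, $|u_d|\ge m/B$ on a subset of $\mathcal R$ of probability more than $Q^{-2n}$. But
\[
\EW\|(B/m)\alpha_d\|^2\le(B/m)^2\,mQ^{\iota_d}\le Q^{\iota_d}.
\]
So $(\mu_d,(B/m)\alpha_d)$ is a test that could still be selected for $d$, a contradiction.
\end{IEEEproof}

\section{What Decodability Requires of the Transmitters}\label{app:rx}
A \emph{chain} is a sequence of cuts $\emptyset=E_0\subset\dots\subset E_L=\Lambda$ with $|E_i|=in$. A cut $F$ is \emph{compatible} with the chain if $E_i\subset F\subset E_{i+1}$ for some $i$. Given $b\in[0,1]^\Lambda$, a demand is \emph{$b$-moderate} if $\beta_k\le\max\{0,b(U_k)-8n\}$ for all $k$. A \emph{cost table} is an array of numbers $\iota_j(i)\in\{0,n,\dots,2Ln\}$.

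\begin{lemma}\label{lem:rx}
With probability at least $1/2$, $\omega=(\omega_j)_j$ has the following property. For every receiver $a$ and every chain, there are $b\in[0,1]^\Lambda$ and a cost table such that
\begin{equation}\label{eq:afford}
\sum_j\iota_j(i)\le b(E_i^c)+(2N+9)n\qquad\text{for all }i,
\end{equation}
and, for all $i$ and $j$, $\omega_j$ meets every $b$-moderate demand $(a,E_i,\iota_j(i),F,\dots)$ with $F$ compatible with the chain.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: A bounded set of unmet demands.} Suppose the property fails for $\omega$, at some receiver $a$ and some chain. For each $b$ and each cost table satisfying \eqref{eq:afford}, choose a transmitter and a demand of the stated form that it does not meet. Let $\mathcal S(b)$ consist of the sets $E_i^c$, together with the sets $F^c$ and $U_k\cup F^c$ of the demands chosen for $b$.

Build a tree of vectors of depth $L^2$ with root $0$. The children of $b$ are the vectors $b\pm\frac1L\ind_\sigma$, $\sigma\in\mathcal S(b)$, with entries clipped to $[0,1]$. Let $\mathcal D_j$ be the set of demands chosen for transmitter $j$ at all nodes. The size of the tree, and a bound $B$ on all $|\mathcal D_j|$, depend only on $N$ and $L$. So the collection of possible data $(a,\text{chain},\mathcal D_1,\dots,\mathcal D_N)$ is small.

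If the lemma is false, then by Lemma \ref{lem:list} these data are constant on a subset of $\mathcal G$ of probability at least $Q^{-n}$. Fix the data and the tree of one outcome in this subset. Let $g_j$ be the weight that Lemma \ref{lem:weight} gives for $\mathcal D_j$. Then
\begin{equation}\label{eq:succ}
\EW\Big[\ind_{\mathcal G}\prod_jg_j\Big]\ge2^{-N}(Q^{-n}-2NBQ^{-2n})\ge Q^{-2n}.
\end{equation}
Write $\phi_{j,i}$ and $\psi_{j,i}$ for the functions of transmitter $j$ with weight $g_j$, receiver $a$ and cut $E_i$.

\emph{Step 2: A distribution of frequencies.} Put $D_w(y)=\ind_{\{w\in\mathcal L_a(y,\Theta)\}}$. Suppose $\Gamma^\Lambda$ is partitioned into sets $\{\xi:\xi_{E_i^c}\in\mathcal F_i\}$, $i=0,\dots,L$. Splitting the Fourier expansion of $D_w$ accordingly gives
\[
D_w(y)=\sum_i\sum_{f\in\mathcal F_i}c_{w,i}(f;y_{E_i})\,\chi_f(y_{E_i^c}),
\]
where $c_{w,i}(\cdot\,;y_{E_i})$ is the Fourier transform of $D_w(y_{E_i},\cdot)$. By Parseval's identity, $\sum_w\sum_f|c_{w,i}|^2\le Q^n$.

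Condition on the variables $V_{E_i}$ of all transmitters. This fixes $\Theta$ and $(\bar Y_a)_{E_i}$, and the $\omega_j$ remain independent. So the $i$th term contributes
\[
\EW\sum_{w=(w_j)}\ \sum_{f\in\mathcal F_i}c_{w,i}(f)\prod_j\phi_{j,i}(f,w_j)
\]
to $\EW[D_{W_{a\cdot}}(\bar Y_a)\prod_jg_j]$. By the Cauchy--Schwarz inequality and independence, its modulus is at most $(Q^n\sum_{f\in\mathcal F_i}\prod_j\psi_{j,i}(f))^{1/2}$. With \eqref{eq:succ}, this yields
\begin{equation}\label{eq:cut}
\sum_i\sum_{f\in\mathcal F_i}\prod_j\psi_{j,i}(f)\ge Q^{-6n}.
\end{equation}

Now form the rooted tree whose nodes at height $i$ are the values $f$ of $\xi_{E_i^c}$, with parents given by restriction. Give node $f$ the capacity $\prod_j\psi_{j,i}(f)$. By \eqref{eq:cut}, every set of nodes separating the root from the leaves has capacity at least $Q^{-6n}$. The max-flow min-cut theorem gives a probability distribution $\mu_0$ on $\Gamma^\Lambda$ with
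\begin{equation}\label{eq:flow}
\mu_0(\xi_{E_i^c}=f)\le Q^{6n}\prod_j\psi_{j,i}(f)\qquad\text{for all }i,f.
\end{equation}

\emph{Step 3: Making the distribution regular.} Let $\mathcal S$ be the union of the $\mathcal S(b)$ over the tree of Step 1. Discard the $\xi$ with $\mu_0(\xi)<Q^{-Ln-n}$; they have total mass at most $Q^{-n}$. Classify each remaining $\xi$ by multiples $\tau(\sigma)$ and $\iota_j(i)$ of $n$ such that
\[
Q^{-\tau(\sigma)-n}<\mu_0(\xi_\sigma)\le Q^{-\tau(\sigma)}\quad(\sigma\in\mathcal S),\qquad
Q^{-\iota_j(i)+n}<\psi_{j,i}(\xi)\le Q^{-\iota_j(i)+2n}.
\]
Here $\mu_0(\xi_\sigma)$ is the marginal probability. By \eqref{eq:flow} and $L\ge9$, the $\iota_j(i)$ form a cost table. The number of classes is bounded, so one class has mass at least $Q^{-n}$. Let $\mu_1$ be $\mu_0$ conditioned on it, and let $r(\sigma)$ be the entropy of $\xi_\sigma$ under $\mu_1$.

For $\sigma\in\mathcal S$ we have $|r(\sigma)-\tau(\sigma)|\le n$. Hence, under $\mu_1$,
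\begin{equation}\label{eq:flat}
\xi_\sigma\text{ takes at most }Q^{r(\sigma)+2n}\text{ values, each with probability at most }Q^{-r(\sigma)+2n}.
\end{equation}
Moreover, \eqref{eq:flow} gives $\sum_j\iota_j(i)\le r(E_i^c)+(2N+8)n$.

Order $\Lambda$ so that every $E_i^c$ is an initial segment. Let $\hat b\in[0,1]^\Lambda$ list the entropies of the coordinates of $\xi$ given the preceding ones. The chain rule gives $\hat b(\sigma)\le r(\sigma)$ for every $\sigma\subset\Lambda$, with equality for $\sigma=E_i^c$.

\emph{Step 4: Contradiction.} Suppose a node $b$ has $|b(\sigma)-\hat b(\sigma)|>n$ for some $\sigma\in\mathcal S(b)$. Then one of its children is closer to $\hat b$, in squared Euclidean distance, by more than $2n/L-|\sigma|/L^2\ge n/L$. The squared distance at the root is at most $Ln$. So some node $b$ has $|b(\sigma)-\hat b(\sigma)|\le n$ for all $\sigma\in\mathcal S(b)$.

The cost table of Step 3 satisfies \eqref{eq:afford} for this $b$. Let $(a,E_i,\iota_j(i),F,(U_k,\beta_k))\in\mathcal D_j$ be the demand chosen for them, with $E_{i'}\subset F\subset E_{i'+1}$. Then
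\[
r(F^c)\le r(E_{i'}^c)\le\hat b(F^c)+n\le b(F^c)+2n,\qquad r(U_k\cup F^c)\ge b(U_k)+b(F^c)-n .
\]
Condition $\mu_1$ on the values of $\xi_{F^c}$ that have probability at least $\frac12Q^{-r(F^c)-2n}$. By \eqref{eq:flat}, these carry at least half the mass, and the resulting distribution $\mu$ has
\[
\mu(\xi_{U_k}=v\mid\xi_{F^c}=f)\le2Q^{-b(U_k)+7n}.
\]
So $\mu$ is admissible for the demand. On its support, $\psi_{j,i}>Q^{-\iota_j(i)+n}>B^2Q^{-\iota_j(i)}$. This contradicts Lemma \ref{lem:weight}.
\end{IEEEproof}

\section{What Meeting the Demands Costs a Transmitter}\label{app:tx}
Again fix one transmitter and drop its index. For a cut $A$, let $h(A)=-\log\PR(x_A\mid\Theta)$, evaluated at the actual outcome $\omega$.

\begin{lemma}\label{lem:tx}
With probability tending to one, $\omega$ has the following properties for all cuts $E\subset F$.

(a) Suppose that, for each $a$, $\omega$ passes a catalogue test with receiver $a$, cut contained in $E$, and cost $\iota_a$. Then $\rho\le h(E)+\sum_a\iota_a+O(n)$.

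(b) For each $a$, let a finitely supported distribution of triples $(b_a,E_a,\iota_a)$ be given, with $b_a\in[0,1]^\Lambda$ and $E_a\subset E$. Let $\bar b_a$ and $\bar\iota_a$ be its means. Suppose that, for every triple in its support, $\omega$ meets every $b_a$-moderate demand $(a,E_a,\iota_a,F,\dots)$. Suppose also that, for some $s\ge24$, $\sum_a\bar b_a(U)\ge s|U|$ for all tails $U$ of $F$ disjoint from $E$. Then
\[
h(F)-h(E)\le\frac{480}{s}\sum_a\bar\iota_a+O(n).
\]
\end{lemma}
\begin{IEEEproof}
By Markov's inequality and union bounds, the following hold with probability tending to one:
\begin{align}
\|\alpha\|^2&\le Q^{\iota+4n}&&\text{for every catalogue test, $\iota$ being its cost,}\label{eq:typ1}\\
h(A')-h(A)&\le|A'\setminus A|+2n&&\text{for all cuts }A\subset A'.\label{eq:typ2}
\end{align}

For (a), fix $E$, the tests and a value of $V_E$ satisfying \eqref{eq:typ1} for them. Passing a test implies $\sum_\xi\mu(\xi)|\alpha(\xi,W_a,\cdot)|^2\ge1$. So at most $Q^{\sum_a\iota_a+4Mn}$ message tuples pass all $M$ tests. Each tuple consistent with $V_E$ has conditional probability $Q^{h(E)-\rho}$. A union bound over the $Q^{O(n)}$ choices of $E$ and the tests proves (a). We turn to (b).

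\emph{Step 1: Layers of the code.} Put $\delta_k=2^{k-T}$ for $k=0,\dots,T$, so that $\delta_0\le1/L$ and $\sum_k\delta_k\le2$. Let $J_{-1}=E$. Let $J_k$ be the first minimizer, in a fixed order, of $h(A)-\delta_k|A|$ over cuts $A$ with $J_{k-1}\subset A\subset F$. Let $J_{T+1}=F$. We call these cuts the \emph{layers} of $\omega$; they depend only on $E,F,\Theta$ and $x$. Put
\[
D_k=J_{k+1}\setminus J_k,\qquad I_k=F\setminus J_k,\qquad S=\sum_{k=0}^T\delta_k|D_k| .
\]
Minimality gives
\begin{equation}\label{eq:frost}
h(A)-h(J_k)\ge\delta_k|A\setminus J_k|\qquad\text{for all cuts }J_k\subset A\subset F.
\end{equation}
It also gives $h(J_0)-h(E)\le n$, and $h(J_{k+1})-h(J_k)\le2\delta_k|D_k|$ for $k<T$. Using \eqref{eq:typ2} for $k=T$, and summing a geometric series, we obtain
\begin{equation}\label{eq:S}
h(F)-h(E)\le2S+3n,\qquad\sum_k\delta_k|I_k|\le2S .
\end{equation}

\emph{Step 2: Records.} A \emph{record} consists of:
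\begin{itemize}
\item cuts $E\subset J_0\subset\dots\subset J_{T+1}=F$, which define $D_k$, $I_k$ and $S$ as above;
\item catalogue tests $(\mu_i,\alpha_i)$, $i=1,\dots,m$, with receivers $a_1<\dots<a_m$ and cuts contained in $E$;
\item for each $k$, tails $I_k=U_k^0\supset U_k^1\supset\dots\supset U_k^m$ of $F$.
\end{itemize}
There are $Q^{O(n)}$ records. Let $\iota$ be the total cost of the tests of a record, and let $\mu=\mu_1\times\dots\times\mu_m$. For $\xi=(\xi_1,\dots,\xi_m)$ in the support of $\mu$, put
\[
r_p(U)=-\sum_{i\le p}\log\mu_i(\xi_{i,U}\mid\xi_{i,F^c}),\qquad p=0,\dots,m .
\]
Let $\mathcal X$ be the set of $\xi$ such that, for all $k$ and all $p\ge1$, $U_k^p$ is the first minimizer of $r_p(U)-2|U|$ over tails $U\subset U_k^{p-1}$. The \emph{value} of the record is
\[
u(\omega)=\sum_{\xi\in\mathcal X}\mu(\xi)\prod_i\alpha_i(\xi_i,W_{a_i},\cdot)\,\chi_{\xi_i}(y_{a_i}(x)).
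\]
We need two facts about records. In proving them we fix $k$ and write $U^p$ for $U_k^p$.

First, suppose $\mathcal X\ne\emptyset$, and each $\mu_p$ satisfies \eqref{eq:adm} with the tail $U_k^{p-1}$ and exponent $\beta_{k,p}$. Then
\begin{equation}\label{eq:load}
\sum_p\beta_{k,p}\le3|I_k| .
\end{equation}
Indeed, take $\xi\in\mathcal X$ and put $\Phi_p=r_p(U^p)-2|U^p|$. Then $\Phi_0=-2|I_k|$, and $\Phi_m\le0$ by comparison with the empty tail. Summing \eqref{eq:adm} over the coordinates in $U^{p-1}\setminus U^p$ gives
\[
r_p(U^p)-r_{p-1}(U^p)\ge\beta_{k,p}-|U^{p-1}\setminus U^p| .
\]
Also $r_{p-1}(U^p)-2|U^p|\ge\Phi_{p-1}$, by the minimality of $U^{p-1}$ when $p>1$, and because $r_0=0$ when $p=1$. So $\Phi_p\ge\Phi_{p-1}+\beta_{k,p}-|U^{p-1}\setminus U^p|$. Summing over $p$ proves \eqref{eq:load}.

Second, for every tail $\sigma\subset I_k$, every $v$, and every $f$ of positive probability,
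\begin{equation}\label{eq:spread}
\mu(\xi\in\mathcal X,\ \xi_\sigma=v\mid\xi_{F^c}=f)\le Q^{-2|\sigma\setminus U_k^m|}.
\end{equation}
To see this, put $\sigma_p=\sigma\cap(U^{p-1}\setminus U^p)$. The set $U^p\cup\sigma_p$ is a tail contained in $U^{p-1}$. So, on $\mathcal X$,
\[
r_p(U^p\cup\sigma_p)-r_p(U^p)\ge2|\sigma_p| .
\]
Reveal the coordinates of all the $\xi_i$ in the order $U^m$, $\sigma_m$, the rest of $U^{m-1}$, $\sigma_{m-1}$, and so on. Just before $\sigma_p$ is revealed, the conditional probability that $\xi_1,\dots,\xi_p$ agree with $v$ on $\sigma_p$ is a function of the past. The last display shows that this function is at most $Q^{-2|\sigma_p|}$ on the event in \eqref{eq:spread}. Multiplying over $p$ proves \eqref{eq:spread}.

\emph{Step 3: Near orthogonality.} For a record and a word $x$, let $e_x\in L^2(\mu)$ be the function $\xi\mapsto\ind_{\mathcal X}(\xi)\prod_i\chi_{\xi_i}(y_{a_i}(x))$. Then $\|e_x\|\le1$. Put
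\[
\lambda=\iota+c_1n,\qquad z_k=2\lambda+2|U_k^m|+c_2n,
\]
with $c_1$ and $c_2$ chosen below to depend only on $M$ and $N$. We claim that, with probability tending to one, $\Theta$ satisfies the following for all records, all $k$ and all words $x,x'$:
\begin{equation}\label{eq:orth}
x_{J_k}=x'_{J_k}\ \text{ and }\ |F\setminus A(x,x')|>z_k\quad\Longrightarrow\quad|\langle e_x,e_{x'}\rangle|\le Q^{-\lambda}.
\end{equation}

Let $\sigma=F\setminus A(x,x')\subset I_k$. The differences $y_{a_i}(x)-y_{a_i}(x')$ vanish on $F\setminus\sigma$. Let $\eta\in(\Gamma^\sigma)^m$ collect their restrictions to $\sigma$. Then
\[
|\langle e_x,e_{x'}\rangle|\le\kappa(\eta):=\sum_f\mu(\xi_{F^c}=f)\Big|\sum_v\mu(\xi\in\mathcal X,\ \xi_\sigma=v\mid\xi_{F^c}=f)\,\chi_v(\eta)\Big| .
\]
The function $\kappa$ is determined by the record and $\sigma$. By Jensen's inequality, Parseval's identity and \eqref{eq:spread}, the average of $\kappa^2$ over all $\eta$ is at most $Q^{-2|\sigma|+2|U_k^m|}$. So $\kappa>Q^{-\lambda}$ for at most a fraction $Q^{2\lambda+2|U_k^m|-2|\sigma|}$ of the $\eta$.

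If $|\sigma|>z_k$, Lemma \ref{lem:gen} shows that $\mathcal T$ holds and some pair of words produces such an $\eta$ with probability at most $Q^{O(n)-c_2n}$. For large $c_2$, a union bound over records, $k$ and $\sigma$ proves the claim.

\emph{Step 4: A record with a large value is expensive.} We claim that, with probability tending to one, every record whose cuts $J_k$ are the layers of $\omega$, and which has $|u(\omega)|\ge Q^{-Mn}$, satisfies
\begin{equation}\label{eq:key}
S\le5\iota+2\sum_k\delta_k|U_k^m|+O(n).
\end{equation}
Since $\sum_k\delta_k\le2$, inequality \eqref{eq:key} holds whenever $\sum_k\delta_k(|D_k|-z_k)<\lambda$. So fix a record with
\begin{equation}\label{eq:bad}
\sum_k\delta_k(|D_k|-z_k)\ge\lambda,
\end{equation}
and fix $\Theta$ satisfying \eqref{eq:orth}. Let $\mathcal C$ be the set of codewords whose layers are the $J_k$. Let $\gamma_k$ be the least constant such that
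\[
\Big\|\sum_{x\in\mathcal C}\PR(x\mid\Theta,x_{J_k})\,c(x)\,e_x\Big\|^2\le\gamma_k\sum_{x\in\mathcal C}\PR(x\mid\Theta,x_{J_k})\,|c(x)|^2
\]
for every value of $x_{J_k}$ and every function $c$. Clearly $\gamma_{T+1}\le1$.

For $k\le T$, group the sum according to the value $v$ of $x_{J_{k+1}}$. Write it as $\sum_vp_vG_v$, where $p_v$ is the conditional probability of $v$. Then $\|G_v\|^2\le\gamma_{k+1}\nu_v^2$, where $\nu_v^2$ is the conditional mean of $|c|^2\ind_{\mathcal C}$ given $v$.

Call $v$ and $v'$ \emph{near} if they agree on a cut that omits at most $z_k$ positions of $J_{k+1}$. If they are not near, \eqref{eq:orth} gives $|\langle G_v,G_{v'}\rangle|\le Q^{-\lambda}\nu_v\nu_{v'}$. If $v$ extends to a codeword in $\mathcal C$, then by \eqref{eq:frost} the values near $v$ have total probability at most
\[
\theta_k=\min\{1,\ (L+1)^nQ^{-\delta_k(|D_k|-z_k)}\}.
\]
Bound the near terms by $|\langle G_v,G_{v'}\rangle|\le\frac12(\|G_v\|^2+\|G_{v'}\|^2)$. This gives $\gamma_k\le\theta_k\gamma_{k+1}+Q^{-\lambda}$. By \eqref{eq:bad},
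\[
\gamma_0\le\prod_k\theta_k+(T+1)Q^{-\lambda}\le Q^{-\lambda+2n}.
\]
By convexity, the same constant works when we condition on $x_E$ in place of $x_{J_0}$. By duality, for every $\varphi\in L^2(\mu)$,
\[
\sum_{x\in\mathcal C}\PR(x\mid V_E)\,|\langle e_x,\varphi\rangle|^2\le Q^{-\lambda+2n}\|\varphi\|^2 .
\]

For each tuple $w=(w_i)$, apply this to $\varphi_w(\xi)=\prod_i\overline{\alpha_i(\xi_i,w_i,\cdot)}$, which is determined by $V_E$. We have $|u(\omega)|^2\le\sum_w|\langle e_x,\varphi_w\rangle|^2$ and $\sum_w\|\varphi_w\|^2=\prod_i\|\alpha_i\|^2$. So, for every $V_E$ satisfying \eqref{eq:orth} and satisfying \eqref{eq:typ1} for the tests of the record,
\[
\PR\big(x\in\mathcal C,\ |u(\omega)|\ge Q^{-Mn}\mid V_E\big)\le Q^{\iota-\lambda+O(n)}=Q^{O(n)-c_1n}.
\]
For large $c_1$, a union bound over records proves the claim.

\emph{Step 5: Building a record.} Fix $\omega$ with all the properties above. Start from the record that has the layers of $\omega$ and no tests; its value is $1$. Visit the receivers in increasing order. Independently of the past, skip receiver $a$ with probability $1-24/s$, and otherwise draw a triple $(b_a,E_a,\iota_a)$.

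In the latter case, form the demand with the current tails $U_k$ and with $\beta_k=\lfloor\max\{0,b_a(U_k)-8n\}\rfloor$. By hypothesis, $\omega$ passes a catalogue test selected for this demand. The product of its value and the current value of the record is the sum of the values of the extended records, over all choices of the new tails. This collection of choices is small. So we can choose the new tails to make the modulus of the value fall by a factor of at most $Q^n$.

The final record has $|u(\omega)|\ge Q^{-Mn}$, so \eqref{eq:load} and \eqref{eq:key} both apply. Let $\mathbb E$ denote expectation over our random choices. The tails only shrink, the $b_a$ are non-negative, and each draw is independent of the current tails. Hence \eqref{eq:load} gives
\[
3|I_k|\ge\frac{24}{s}\,\mathbb E\sum_a\bar b_a(U_k^m)-O(n)\ge24\,\mathbb E|U_k^m|-O(n).
\]
By \eqref{eq:S}, it follows that $\mathbb E\sum_k\delta_k|U_k^m|\le S/4+O(n)$. Also $\mathbb E\iota=\frac{24}{s}\sum_a\bar\iota_a$. Taking expectations in \eqref{eq:key} gives $S\le\frac{240}{s}\sum_a\bar\iota_a+O(n)$. Part (b) now follows from \eqref{eq:S}.
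\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{app:end}
Fix an outcome $\omega$ for which Lemma \ref{lem:rx} holds, and Lemma \ref{lem:tx} holds for every transmitter. Such an outcome exists for large $n$.

Consider the orderings $\pi$ of $\Lambda$ all of whose initial segments are cuts. The initial segments of sizes $0,n,\dots,Ln$ form a chain, with which every initial segment is compatible. Let $b_a^\pi$ and $\iota_{aj}^\pi(i)$ be given by Lemma \ref{lem:rx} for receiver $a$ and this chain. Put $b^\pi=\sum_ab_a^\pi\in[0,M]^\Lambda$.

Let $\mathcal K\subset\mathbb R^\Lambda$ be the cone of vectors that are non-increasing in $\ell$ for each $t$. Let $p(b)$ be the Euclidean projection of $b$ onto $\mathcal K$. For $b\in[0,M]^\Lambda$, define
\[
\Omega(b)=\mathrm{conv}\{b^\pi:\ p(b)\text{ is non-increasing along }\pi\}.
\]
This set is non-empty and convex. The graph of $\Omega$ is closed, because $p$ is continuous and there are finitely many orderings. Kakutani's theorem \cite{Kakutani} states that such a correspondence from a compact convex set to itself has a fixed point.

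So there is a distribution of orderings $\pi$ such that $\bar b$ is the mean of $b^\pi$, and $p=p(\bar b)$ is non-increasing along every $\pi$ in its support. Each level set
\[
E(s)=\{(t,\ell):p_{t,\ell}\ge s\}
\]
is then an initial segment of every such $\pi$.

Indicators of cuts lie in $\mathcal K$, so $\bar b(A)\le p(A)$ for every cut $A$. Equality holds for every level set, including $\Lambda$, because $p\pm\varepsilon\ind_{E(s)}\in\mathcal K$ for small $\varepsilon$. In particular, each value of $p$ is an average of entries of $\bar b$, so $p\in[0,M]^\Lambda$. Moreover,
\begin{equation}\label{eq:level}
\bar b(E(s)^c)=p(E(s)^c),\qquad\bar b(U)\ge p(U)\ge s|U|\quad\text{for every tail $U$ of }E(s).
\end{equation}

Let $s\in\{24,48,96,\dots\}$ with $s\le M$, and put $E=E(2s)$ and $F=E(s)$. For each $\pi$ in the support, the cut of its chain with index $i=\lfloor|E|/n\rfloor$ lies in $E$ and omits fewer than $n$ of its positions. Use this cut, the vector $b_a^\pi$ and the cost $\iota_{aj}^\pi(i)$ as the random triple in Lemma \ref{lem:tx}(b). Its hypotheses hold by Lemma \ref{lem:rx} and \eqref{eq:level}.

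By \eqref{eq:afford} and \eqref{eq:level}, the mean costs, summed over $a$ and $j$, are at most $p(E^c)+O(n)$. Hence
\[
\sum_j\big[h_j(E(s))-h_j(E(2s))\big]\le\frac{480}{s}\,p(E(2s)^c)+O(n).
\]
Sum this over $s$. The left side telescopes, since $E(s)$ is empty for $s>M$. On the right, a position with value $p_{t,\ell}$ contributes only when $s>p_{t,\ell}/2$, and the sum of $p_{t,\ell}/s$ over these $s$ is at most $4$. Therefore
\[
\sum_jh_j(E(24))\le1920\,Ln+O(n).
\]

Finally, put $E=E(24)$. Choose $\pi$ in the support with $b^\pi(E^c)\le\bar b(E^c)\le24Ln$, and let $i=\lfloor|E|/n\rfloor$. For each $a$ and $j$, Lemma \ref{lem:rx} shows that $\omega_j$ meets the demand with the $i$th cut of the chain, cost $\iota_{aj}^\pi(i)$, $F=\Lambda$, empty tails and zero exponents. Lemma \ref{lem:tx}(a) and \eqref{eq:afford} give
\[
\sum_j\rho_j\le\sum_jh_j(E)+24Ln+O(n)\le1944\,Ln+O(n).
\]
This is \eqref{eq:goal}, and the proof is complete.

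\section{Proof of Theorem \ref{thm:share}}\label{app:share}
Join two transmitters by an edge if one knows the gains of the other. Any $m$ vertices span at most $km$ edges, so every subgraph has a vertex of degree at most $2k$. The graph can therefore be properly coloured with $2k+1$ colours.

Fix a colour. Give every receiver the messages and private randomness of all transmitters of other colours, so that it can subtract their signals. Each remaining transmitter knows only its own gains and some gains of removed transmitters. The latter are independent of the remaining network, so they act as common randomness. By Theorem \ref{thm:main}, each colour contributes at most $1944$ to the pre-log.

For the lower bound, let $k+1$ transmitters know each other's gains, silence the rest, and use ergodic alignment \cite{NGJV}.

\end{document}
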